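\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\title[Six-term products and perfect cubes]{A short proof for six-term product representations of perfect cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F_{6,3}(n)$ be the largest size of a subset of $\{1,\dots,n\}$ in which no six distinct elements multiply to a cube. Fleiner, Juh\'asz, K\"ov\'er, Pach and S\'andor disproved a conjecture of Verstra\"ete by showing that $F_{6,3}(n)\sim n\log\log n/\log n$. Their upper bound is deduced from a theorem of Erd\H{o}s on multiplicative representation functions. We give a short direct proof that does not need this theorem. It also shows that $F_{6,3}(n)$ exceeds the number of products of two primes up to $n$ by a quantity of exact order $n/\log n$.
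\end{abstract}

\maketitle

\section{Introduction}

How large can a set $A\subseteq[n]$ be if the equation
\[
a_1a_2\cdots a_k=w^d,\qquad a_1<a_2<\dots<a_k,
\]
is not solvable with $a_1,\dots,a_k\in A$ and an integer $w$? Write $F_{k,d}(n)$ for the answer. The study of $d=2$ was begun by Erd\H{o}s, S\'ark\"ozy and T.~S\'os~\cite{ESS}, who found, among other things, that $F_{2,2}(n)\sim 6n/\pi^2$, $F_{4,2}(n)\sim\pi(n)$ and $F_{6,2}(n)\sim\pi(n)+\pi(n/2)$. Verstra\"ete~\cite{Ver} replaced $w^d$ by an arbitrary integer polynomial, and conjectured that the extremal size is always asymptotic to a constant multiple of either $n$ or $\pi(n)$. The main result of the paper~\cite{FJKPS} on cubes is the following counterexample.

\begin{theorem}[Fleiner, Juh\'asz, K\"ov\'er, Pach, S\'andor]\label{thm-main}
As $n\to\infty$,
\[
F_{6,3}(n)=(1+o(1))\frac{n\log\log n}{\log n}.
\]
\end{theorem}

For later work on related questions, see~\cite{LYY,Tao,YZ}.

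The hard half of Theorem~\ref{thm-main} is the upper bound. In~\cite{FJKPS} it is obtained from the observation that $a_1a_2=a_3a_4=a_5a_6$ makes $a_1\cdots a_6$ a cube, together with the case $\ell=3$ of the next theorem, whose proof is outlined in~\cite{Erdos64}.

\begin{theorem}[Erd\H{o}s]\label{thm-erdos}
Fix integers $r\ge2$ and $2^{r-1}<\ell\le 2^r$. The largest size of a set $A\subseteq[n]$ such that every integer has fewer than $\ell$ representations as a product of two elements of $A$ is
\[
(1+o(1))\frac{n(\log\log n)^{r-1}}{(r-1)!\,\log n}.
\]
\end{theorem}

We prove Theorem~\ref{thm-main} without using Theorem~\ref{thm-erdos} or any other extremal result. The argument gives a more precise statement at no extra cost. Let $\pi_2(n)$ count the integers up to $n$ that are products of two primes, equal or not.

\begin{theorem}\label{thm-sharp}
For all sufficiently large $n$,
\[
\frac{n}{\log n}\ll F_{6,3}(n)-\pi_2(n)\ll\frac{n}{\log n}.
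\]
\end{theorem}

Theorem~\ref{thm-main} follows at once by Landau's formula $\pi_2(n)\sim n\log\log n/\log n$ \cite[Theorem 437]{HW}. The only result quoted in the proof of Theorem~\ref{thm-sharp} is Chebyshev's estimate $s/\log s\ll\pi(s)\ll s/\log s$ for $s\ge2$ \cite[Theorem 7]{HW}.

The plan of factoring the elements of $A$ and looking for a complete multipartite hypergraph among the factors is due to Erd\H{o}s~\cite{Erdos38,Erdos64}. The simplification comes from the choice of factorization: we write $a=xyz$ with $x+y+z$ as small as possible. One rule then covers all integers, so there is no need for a sieve, for estimates on smooth numbers, or for discarding integers with an unusual number of prime factors. The main term $\pi_2(n)$ appears as a bound for the number of pairs $(y,z)$ of primes, and everything else is absorbed by one convergent series.

\medskip
\textbf{Notations.} We put $[n]=\{1,\dots,n\}$, and intervals are understood as sets of integers. The number of primes up to $s$ is $\pi(s)$. The constants implied by $\ll$, $\gg$ and $O$ are absolute. Powers of two include $1$.

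\section{Combinatorial and arithmetic lemmas}

The first lemma is the standard double count behind the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST}. We shall iterate it, as Erd\H{o}s does for hypergraphs in~\cite{ErdosBox}.

\begin{lemma}\label{lem-overlap}
If $B_1,\dots,B_m$ are subsets of a finite set $U$ and $|B_i\cap B_j|\le t$ whenever $i\ne j$, then
\[
\sum_{i}|B_i|-\Bigl|\bigcup_{i} B_i\Bigr|\le m\sqrt{t|U|}.
\]
\end{lemma}

\begin{proof}
For $u$ in the union, let $r(u)\ge1$ be the number of indices $i$ with $u\in B_i$. The left-hand side equals $\sum_u(r(u)-1)$. By the Cauchy--Schwarz inequality, its square is at most
\[
|U|\sum_u r(u)(r(u)-1)=|U|\sum_{i\ne j}|B_i\cap B_j|\le |U|m^2t.\qedhere
\]
\end{proof}

The second lemma is a relative of the fact that every integer up to $n$ is a product of $h$ factors, each a prime or at most $n^{2/(h+1)}$; see Erd\H{o}s~\cite{Erdos38} for $h=2$ and Pach and S\'andor~\cite{PS} for general $h$. For our purpose it is essential that the threshold depends on the smallest factor rather than on $n$.

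\begin{lemma}\label{lem-factor}
Every positive integer is a product $xyz$ of positive integers $x\le y\le z$ such that each of $y$ and $z$ is a prime or is at most $x^2$.
\end{lemma}

\begin{proof}
Take a factorization $xyz$, $x\le y\le z$, with the least sum $x+y+z$. Suppose that one of $y,z$ exceeds $x^2$ and is not a prime. Write it as $uv$ with $1<u\le v$, so that $v>x$. Replacing the factors $x$ and $uv$ by $xu$ and $v$ lowers the sum by $(u-1)(v-x)>0$, a contradiction.
\end{proof}

\section{Proofs of Theorems}

\begin{proof}[Proof of Theorems~\ref{thm-main} and~\ref{thm-sharp}]
As noted above, it suffices to prove Theorem~\ref{thm-sharp}.

\medskip
\noindent\emph{The lower bound.} As in~\cite{FJKPS} we use products of two primes, but we take the two primes from separate ranges. Let
\[
A=\{mq\le n:\ q>\sqrt n\text{ is a prime, and $m$ is $1$ or a prime}\}.
\]
Here $m<\sqrt n$. Suppose that six distinct elements $mq$ of $A$ multiply to a cube. Each $q$ that occurs must occur at least three times, so there are at most two values of $q$. Hence each value of $m$ occurs at most twice. In particular some $m$ is a prime, and its exponent in the product is $1$ or $2$, which is absurd.

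The set $A$ contains all primes and all products of two primes up to $n$, except those with no prime factor above $\sqrt n$. Therefore
\[
F_{6,3}(n)-\pi_2(n)\ge\pi(n)-\pi(\sqrt n)-\pi(\sqrt n)^2\gg\frac{n}{\log n}.
\]

\medskip
\noindent\emph{The upper bound.} Let $A\subseteq[n]$ have no six distinct elements whose product is a cube. For each $a\in A$ fix one factorization $a=xyz$ as in Lemma~\ref{lem-factor}, and let $T$ be the set of these triples $(x,y,z)$. Thus $|T|=|A|$, and different triples give different elements of $A$. The set $T$ contains no \emph{box}
\[
\{x_1,x_2\}\times\{y_1,y_2\}\times\{z_1,z_2\},\qquad x_1\ne x_2,\ y_1\ne y_2,\ z_1\ne z_2.
\]
Indeed, deleting the corners $(x_1,y_1,z_1)$ and $(x_2,y_2,z_2)$ would leave six distinct elements of $A$ with product $(x_1x_2y_1y_2z_1z_2)^3$.

Call $(x,y,z)\in T$ \emph{repeated} if $(x',y,z)\in T$ for some $x'<x$, and \emph{new} otherwise. A new triple is determined by $(y,z)$. Since $y\le z$ and $yz\le n$, at most $\pi_2(n)$ new triples have both $y$ and $z$ prime. Call all other triples of $T$ \emph{bad}. We must show that there are $O(n/\log n)$ bad triples.

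Split $T$ into classes according to the powers of two $X\le Y$ for which $x\in[X,2X)$ and $y\in[Y,2Y)$. Fix a nonempty class, let $Z$ be the set of its third coordinates, and put $N=|Z|$ and $U=[Y,2Y)\times Z$. As $x\le y\le z$ and $xyz\le n$, we have
\begin{equation}\label{eq-sizes}
XY\le n^{2/3},\qquad Z\subseteq\Bigl[1,\frac{n}{XY}\Bigr],\qquad N\le\frac{n}{XY}.
\end{equation}

Suppose that the class has a bad triple that is new. One of its coordinates $y,z$ is not a prime, so $y\le x^2$ by Lemma~\ref{lem-factor}, and hence $\sqrt Y<2X$. The number of such triples in the class is therefore at most
\begin{equation}\label{eq-new}
|U|=YN\le 2X\sqrt Y\,N.
\end{equation}

To count the repeated triples, put $B_x=\{(y,z)\in U:\ (x,y,z)\in T\}$ for $1\le x<2X$. For $x\ne x'$, consider the $Y$ sets $\{z\in Z:\ (y,z)\in B_x\cap B_{x'}\}$, one for each $y\in[Y,2Y)$. Any two of them share at most one element, because $T$ contains no box. Lemma~\ref{lem-overlap} with $t=1$ gives
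\[
|B_x\cap B_{x'}|\le N+Y\sqrt N.
\]
A pair $(y,z)$ lying in $r\ge1$ of the sets $B_x$ accounts for exactly $r-1$ repeated triples with $x<2X$. So, by Lemma~\ref{lem-overlap} again, the number of repeated triples in the class is at most
\begin{equation}\label{eq-repeated}
\sum_x|B_x|-\Bigl|\bigcup_xB_x\Bigr|\le 2X\sqrt{YN\bigl(N+Y\sqrt N\bigr)}\le 2X\sqrt Y\,N+2XYN^{3/4}.
\end{equation}

It remains to add up these bounds. By~\eqref{eq-sizes}, $XYN^{3/4}\le(XY)^{1/4}n^{3/4}\le n^{11/12}$. If $Y>n^{1/5}$, then also $X\sqrt Y\,N\le n/\sqrt Y\le n^{11/12}$. If $Y\le n^{1/5}$, then $n/(XY)\ge n^{3/5}$, and by Lemma~\ref{lem-factor} every element of $Z$ is a prime or is less than $4X^2\le4n^{2/5}$. In this case
\[
N\le\pi\Bigl(\frac{n}{XY}\Bigr)+4n^{2/5}\ll\frac{n}{XY\log n}.
\]
In either case, \eqref{eq-new} and~\eqref{eq-repeated} show that the number of bad triples in the class is
\[
\ll\frac{n}{\sqrt Y\log n}+n^{11/12}.
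\]
There are $O(\log^2n)$ nonempty classes, and at most $j+1$ of them have $Y=2^j$. Consequently
\[
|A|-\pi_2(n)\ll\frac{n}{\log n}\sum_{j\ge0}\frac{j+1}{2^{j/2}}+n^{11/12}\log^2n\ll\frac{n}{\log n}.\qedhere
\]
\end{proof}

\section{Concluding remarks and open problems}

The hypothesis on $A$ entered the upper bound only to exclude a box. The eight corners of a box form four antipodal pairs with the same product. Hence the bound $\pi_2(n)+O(n/\log n)$ holds for every $A\subseteq[n]$ in which no integer has four representations as a product of two elements. This reproves the upper bound of Theorem~\ref{thm-erdos} for $\ell=3$ and $\ell=4$. Erd\H{o}s himself considered the second-order term for $\ell=3$ (see~\cite[Problem 796]{Bloom}), and we claim no priority for the order of the error in that problem.

Theorem~\ref{thm-sharp} also holds with $F_{8,4}$ in place of $F_{6,3}$. For the upper bound, the product of all eight corners of a box is a fourth power. For the lower bound the same set works: among eight elements whose product is a fourth power, each $q$ occurs at least four times, so again there are at most two values of $q$.

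Our proof does not determine the constant in the second term.

\begin{problem}
Does $\bigl(F_{6,3}(n)-\pi_2(n)\bigr)\dfrac{\log n}{n}$ converge, and if so, to what limit?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Bloom} T. F. Bloom, \textit{Erd\H{o}s problems}, \texttt{https://www.erdosproblems.com}.

\bibitem{Erdos38} P. Erd\H{o}s, \textit{On sequences of integers no one of which divides the product of two others and on some related problems}, Mitt. Forsch.-Inst. Math. Mech. Univ. Tomsk \textbf{2} (1938) 74--82.

\bibitem{ErdosBox} P. Erd\H{o}s, \textit{On extremal problems of graphs and generalized graphs}, Israel J. Math. \textbf{2} (1964) 183--190.

\bibitem{Erdos64} P. Erd\H{o}s, \textit{On the multiplicative representation of integers}, Israel J. Math. \textbf{2} (1964) 251--261.

\bibitem{ESS} P. Erd\H{o}s, A. S\'ark\"ozy, V. T. S\'os, \textit{On product representations of powers, I}, European J. Combin. \textbf{16} (1995) 567--588.

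\bibitem{FJKPS} Zs. Gy. Fleiner, M. H. Juh\'asz, B. K\"ov\'er, P. P. Pach, Cs. S\'andor, \textit{Product representation of perfect cubes}, arXiv:2405.12088.

\bibitem{HW} G. H. Hardy, E. M. Wright, \textit{An Introduction to the Theory of Numbers}, 6th ed., Oxford University Press, 2008.

\bibitem{KST} T. K\H{o}v\'ari, V. T. S\'os, P. Tur\'an, \textit{On a problem of K. Zarankiewicz}, Colloq. Math. \textbf{3} (1954) 50--57.

\bibitem{LYY} H. Lee, C. H. Yip, S. Yoo, \textit{Product representations of polynomials over finite fields}, arXiv:2601.16657.

\bibitem{PS} P. P. Pach, Cs. S\'andor, \textit{Multiplicative bases and an Erd\H{o}s problem}, arXiv:1602.06724.

\bibitem{Tao} T. Tao, \textit{On product representations of squares}, arXiv:2405.11610.

\bibitem{Ver} J. Verstra\"ete, \textit{Product representations of polynomials}, European J. Combin. \textbf{27} (2006) 1350--1361.

\bibitem{YZ} Q.-H. Yang, L. Zhao, \textit{Products of two integers avoiding perfect powers}, arXiv:2608.11921.

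\end{thebibliography}

\end{document}
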